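\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\RS}{\Sigma}
\newcommand{\Dd}{\mathbf{D}_{F,\Xi}^\star}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

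\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Dual Schubert bases]{Dual Schubert bases in the equivariant oriented cohomology of $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

In the Chow ring of a flag variety $G/P$, the basis dual to the Schubert varieties $X_w$ consists of the opposite Schubert varieties $X^w$. In $K$-theory the boundary has to be taken into account: the structure sheaves $\cO_{X_w}$ are dual to the sheaves $\cO_{X^w}(-\partial X^w)$, see \cite{BL} and \cite{GK}. In a general oriented cohomology theory \cite{LM}, a Schubert class is the class of a desingularization of $X_w$. It depends on the desingularization \cite{BE}, and neither of the two descriptions applies.

Calm\`es, Zainoulline and Zhong \cite{CZZ} attach to a formal group law $F$ and a set $\Xi$ of simple roots a ring $\Dd$, which models the $T$-equivariant oriented cohomology of $G/P_\Xi$. Their main theorem \cite[Theorems~12.4, 14.7 and 15.6]{CZZ} says that the push-forward pairing on this ring is non-degenerate, and exhibits a pair of dual bases. One member of the pair is defined by linear duality, so its values at the fixed points are obtained by inverting a matrix. Moreover, for $\Xi\neq\emptyset$ the other member is built from Demazure elements and is not a basis of Schubert classes. The paper ends with the problem of finding a good description of the dual of the Schubert basis in the parabolic case.

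The closest later results that we know are the following. For the hyperbolic formal group law, the duals of the Kazhdan--Lusztig Schubert classes are described in \cite{LSZZ} and \cite{LZZ}; this relies on the Hecke algebra, which is not available for other laws. For general $F$, the duals of the Bott--Samelson classes are used in \cite{DZ} and \cite{GZ}, where they are again defined by duality, and the structure constants found in \cite{GZ} involve the expansion of an arbitrary word on the chosen basis. In cobordism, \cite{HK} gives an algorithm for multiplying Bott--Samelson classes, and \cite{HM} gives formulas for the Kempf--Laksov classes of Grassmannians.

In this paper we construct, for every $G/P$, a basis of Schubert classes whose dual basis has a closed form. The result holds for every formal group law, and no prime is inverted. After numbering the simple roots suitably, we define desingularizations $\hat X_w\to X_w$ and $\hat X^w\to X^w$ by explicit blow-ups; no reduced words are chosen. Theorem~\ref{theo:main} gives the classes $\sigma_w=[\hat X_w]$ and their duals $\xi^w$ as sums over paths in the Bruhat graph. If $G$ is not of type $G_2$, $F_4$ or $E_8$, it also shows that $\xi^w$ is the push-forward from $\hat X^w$ of the unit
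\begin{equation}\label{eq:intro}
\prod_{i,q}U\Big(c_1\big(\cO(D_{i,q})\big),\,c_1\big(\cO(-D_{i,1}-\dots-D_{i,q})\big)\Big),\quad U(x,y)=\tfrac{F(x,y)-x}{y},
\end{equation}
where the $D_{i,q}$ are the boundary divisors of $\hat X^w$. This unit is $1$ for Chow groups and $\cO(-\partial\hat X^w)$ for $K$-theory, so \eqref{eq:intro} extends both classical dualities to algebraic cobordism. In the three remaining types the same description holds after subtracting one sum of correction terms.

For Grassmannians, $\hat X_w$ is the Kempf--Laksov desingularization. For the varieties of flags of dimensions $k,k+1,\dots,n$ in $\mathbb{C}^{n+1}$ it is a Bott--Samelson variety, so that \eqref{eq:intro} answers the question of \cite{CZZ} for the very classes considered there. For complete flags in type $A$ we also write the dual classes as products of explicit operators applied to the class of a point (Theorem~\ref{theo:operators}). In general $\hat X_w$ is not a Bott--Samelson variety, and for arbitrary reduced words we only obtain the dual basis as a finite alternating sum (Corollary~\ref{cor:BS}).

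Several ingredients come from elsewhere. Our blow-ups are of the kind used by MacPherson and Procesi for conical stratifications \cite{MP}, and their boundary strata are close to the spaces of broken $\Gm$-orbits studied in \cite{ORSW}. Their tangent weights have the shape familiar from localization on spaces of stable maps \cite{Ko}. Path formulas for canonical classes in ordinary equivariant cohomology appear in \cite{GT}. Finally, the inversion in Lemma~\ref{lem:inverse} is a classical device for counting words, see \cite{CSV}. The main observation here is that the inverted sum is again a localization formula, this time on the opposite desingularization.

\medskip

Section~\ref{sec:pairing} fixes notation and reduces the problem to the universal formal group law. In section~\ref{sec:paths} we attach two mutually inverse matrices to each step of a chain of Levi subgroups. In section~\ref{sec:blowup} we blow up the orbits of a parabolic subgroup, and in section~\ref{sec:fixed} we recognize the two matrices at the fixed points of these blow-ups. The main theorem is proved in section~\ref{sec:dual}. Section~\ref{sec:BS} deals with Bott--Samelson classes.

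\section{The pairing and the localization formula}\label{sec:pairing}

This section collects what we need from \cite{CZZ} and \cite{CZZ2}.

\medskip

Let $(\Lambda,\RS)$ be a reduced semisimple root datum with simple roots $\Pi=\{\al_1,\dots,\al_n\}$ and Weyl group $W$. We assume that $\RS$ is irreducible; in general the flag variety is a product, and one multiplies the bases of the factors. Let $F$ be a formal group law over a commutative ring $R$ and let $S=R[[\Lambda]]_F$ be the formal group algebra, so that $x_{\la+\mu}=F(x_\la,x_\mu)$. As in \cite{CZZ}, the elements $x_\al$, $\al\in\RS$, are assumed not to be zero divisors. Put $Y_j=\frac1{x_{-\al_j}}+\frac1{x_{\al_j}}\delta_{s_j}$ in the localized twisted group algebra, and $Y_I=Y_{j_1}\cdots Y_{j_m}$ for a sequence $I=(j_1,\dots,j_m)$.

Fix $\Xi\subseteq\Pi$. We identify $W/W_\Xi$ with the set $W^\Xi$ of minimal coset representatives, with its Bruhat order. For $v\in W^\Xi$ put
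\[
\RS(v)=v(\RS^-\setminus\RS_\Xi^-),\qquad e_v=\prod_{\al\in\RS(v)}x_\al .
\]
If $\varpi$ is a dominant weight with stabilizer $W_\Xi$, then $\RS(v)=\{\al\mid(v\varpi,\al)<0\}$.

For a function $f\colon W^\Xi\to S$ write $f(\sum q_w\delta_w)=\sum q_wf(wW_\Xi)$. The ring $\Dd$ consists of the functions with $f(Y_I)\in S$ for all $I$ \cite[\S11]{CZZ}. The pairing of \cite[\S15]{CZZ} is
\[
\langle f,g\rangle=\sum_{v\in W^\Xi}\frac{f(v)g(v)}{e_v},
\]
and it takes values in $S$ on $\Dd$. The \emph{Bott--Samelson class} $\zeta_I\in\Dd$, denoted $\mathcal A_\Xi A_{I^{\mathrm{rev}}}(x_\Pi f_e)$ there, is characterized by $\langle f,\zeta_I\rangle=f(Y_I)$, see \cite[Lemma~7.3]{CZZ}.

We call \emph{universal} the case where $F$ is the universal law over the Lazard ring and $\Lambda$ is the root lattice. The universal $S$ maps to any other one by $x_\la\mapsto x_\la$. This map respects the conditions $f(Y_I)\in S$ and the pairing. \emph{All classes are therefore constructed in the universal case and then specialized.} In the universal case $S$ is a torsion-free domain and $x_\la\ne0$ for $\la\neq0$, so we may compute in its field of fractions.

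\medskip

Let $G\supset B\supset T$ be the complex adjoint group with root system $\RS$, and let $X=G/P_\Xi$. Then $X^T=W^\Xi$, and the tangent weights at $v$ form the set $\RS(v)$. Write $X_w=\overline{Bw}$ and $X^w=\overline{B^-w}$. We use two facts about equivariant algebraic cobordism $\Omega_T$. First, restriction to the fixed points sends $\Omega_T(X)$ into $\Dd$, and sends the class of the Bott--Samelson variety of $I$ to $\zeta_I$ \cite[\S8]{CZZ2}.

The second fact is the localization formula. Let $\pi\colon Y'\to Y$ be an equivariant morphism of smooth projective $T$-varieties and let $v$ be an isolated fixed point of $Y$. Suppose that all fixed points over $v$ lie on disjoint smooth closed $T$-stable subvarieties $\Gamma\subseteq\pi^{-1}(v)$, with normal bundles $N_\Gamma$. Then, with $e$ denoting the top Chern class,
\begin{equation}\label{eq:loc}
(\pi_*z)(v)=e(T_vY)\sum_\Gamma\int_\Gamma\frac{z|_\Gamma}{e(N_\Gamma)},\qquad z\in\Omega_T(Y').
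\end{equation}
This follows in the usual way from the localization theorem \cite{Kr} and the self-intersection formula. Rational coefficients are enough for it, since $S$ is torsion-free.

\section{Paths and two inverse matrices}\label{sec:paths}

We now define the matrices that will describe the Schubert classes and their duals. No geometry is needed for their properties.

\medskip

Let $\RS_i$ be the root system spanned by $\al_1,\dots,\al_i$, let $W_i$ be its Weyl group, and let $\ga_i(\la)$ be the coefficient of $\al_i$ in $\la$. We number the simple roots backwards, starting with $\al_n$. If $\RS$ has type $G_2$, $F_4$ or $E_8$, then $\al_n$ is the simple root not orthogonal to the highest root $\theta$. In this case $\ga_n=\theta^\vee$, so $\pm\theta$ are the only roots with $|\ga_n|>1$, and we call the step $n$ \emph{exceptional}. In all other cases $\RS_i$ has no component of these three types, and we take for $\al_i$ a simple root that has coefficient $1$ in the highest root of its component. Then $|\ga_i|\le1$ on $\RS_i$, and we call the step $i$ \emph{minuscule}. The letter $\theta$ is used only at the exceptional step. Note that $\theta/2\notin\Lambda$.

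Fix $i$ and put $\ga=\ga_i$. We write virtual representations as sums of symbols $[\la]$, where $\la\in\frac12\Lambda$. Let $\tau_v^+$, $\tau_v^0$ and $\tau_v^-$ be the sums of the $[\al]$, $\al\in\RS(v)\cap\RS_i$, for which $\ga(\al)$ is positive, zero and negative respectively.

\begin{defi}
Let $\al\in\RS_i$ satisfy $\ga(\al)>0$ and $-\al\in\RS(v)$. Then $v\to v'=s_\al v$ is an \emph{edge} of level $i$. Its \emph{label} is $\be=\al/\ga(\al)$ and its \emph{character} is
\[
\eta=\pr_\be(\tau_v^--\tau_{v'}^-)-[0],\qquad\text{where }\pr_\be[\la]=[\la-\ga(\la)\be].
\]
It is a \emph{$\theta$-edge} if $\ga(\al)=2$. At the exceptional step, we call $v$ \emph{high} if $\theta\in\RS(v)$, and \emph{low} otherwise.
\end{defi}

Edges go up in the Bruhat order. Since $-\al\notin\RS(v')$, consecutive edges have different labels.

\begin{lem}\label{lem:edge}
With the notation above, the following hold.
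\begin{enumerate}
\item We have $\tau_v^0+\eta=\tau_{v'}^0+\pr_\be(\tau_{v'}^+-\tau_v^+)-[0]$.
\item The weight $0$ does not occur in $\eta$. For a $\theta$-edge, $\eta$ has nonnegative multiplicities and weights in $\theta/2+\Lambda$. For any other edge its weights lie in $\Lambda$.
\item The set of high elements is $W_{n-1}$-stable and closed upwards, and a $\theta$-edge goes from a low element to a high one. In particular, a path contains at most one $\theta$-edge.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\pr_\be\circ s_\al=\pr_\be$ and $s_\al\RS(v)=\RS(v')$. So $\tau_v^++\tau_v^0+\tau_v^-$ and $\tau_{v'}^++\tau_{v'}^0+\tau_{v'}^-$ have the same image under $\pr_\be$, which fixes $\tau^0_v$ and $\tau^0_{v'}$.

(b) The only roots that $\pr_\be$ sends to $0$ are $\pm\al$, and $-\al$ occurs in $\tau_v^-$ but not in $\tau_{v'}^-$. For a $\theta$-edge, $v'\varpi=v\varpi-c\theta$ with $c>0$. Hence $(v\varpi,\mu)<(v'\varpi,\mu)$ whenever $\ga(\mu)<0$, and $\tau_{v'}^-$ is contained in $\tau_v^-$. Every weight $\mu\ne-\theta$ of $\tau_v^-$ is sent to $\mu+\theta/2$. For other edges $\be\in\Lambda$.

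(c) An element $v$ is high if and only if $(v\varpi,\theta)<0$. The root $\theta$ is dominant and fixed by $W_{n-1}$, and $s_\theta$ changes the sign of $(v\varpi,\theta)$.
\end{proof}

Let $\chi=\chi_0+[\mu_1]+\dots+[\mu_r]$, where $\chi_0=\sum n_\la[\la]$ involves only nonzero $\la\in\Lambda$, and all $\mu_a$ lie in $\theta/2+\Lambda$. Put $e(\chi_0)=\prod x_\la^{n_\la}$ and
\begin{equation}\label{eq:m}
m(\chi)=\frac1{e(\chi_0)}\ \text{ if }r=0,\qquad
m(\chi)=\frac1{e(\chi_0)}\sum_{a=1}^r\frac1{x_{2\mu_a}\prod_{b\ne a}x_{\mu_b-\mu_a}}\ \text{ if }r>0 .
\end{equation}
The last sum is the integral of $1/c_1(\cO(-2))$ over the space of lines in $[\mu_1]+\dots+[\mu_r]$. This is its meaning when some $\mu_a$ coincide; equivalently, one first cancels the apparent poles along $\mu_a=\mu_b$.

\begin{defi}
Let $p=(v_0\to\dots\to v_k)$, $k\geq 1$, be a path of level $i$ with labels $\be_1,\dots,\be_k$ and characters $\eta_1,\dots,\eta_k$. For $J\subseteq\{2,\dots,k\}$ put
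\[
\eta(p)=\sum_{j}\eta_j,\qquad
\chi_J(p)=\eta(p)+\sum_{j\in J\cup\{1\}}[-\be_j]+\sum_{j\notin J\cup\{1\}}[\be_{j-1}-\be_j],
\]
\[
a(p)=m(\chi_\emptyset(p)),\qquad b(p)=-\sum_J(-1)^{|J|}m(\chi_J(p)).
\]
For $k=0$ put $\eta(p)=\chi_\emptyset(p)=0$ and $a(p)=b(p)=1$. Let $\ba_i(v,u)$ and $\bb_i(v,u)$ be the sums of $a(p)$ and of $b(p)$ over the paths of level $i$ from $v$ to $u$. Let $\bfe_i$ be the diagonal matrix with entries $e(\tau_v^-)$.
\end{defi}

If $k\geq1$ and $p$ has no $\theta$-edge, which is automatic at a minuscule step, then both weights are products:
\begin{equation}\label{eq:ab}
\begin{split}
a(p)&=\frac1{e(\eta(p))\,x_{-\be_1}}\prod_{j=2}^k\frac1{x_{\be_{j-1}-\be_j}},\\
b(p)&=\frac{-1}{e(\eta(p))\,x_{-\be_1}}\prod_{j=2}^k\Big(\frac1{x_{\be_{j-1}-\be_j}}-\frac1{x_{-\be_j}}\Big).
\end{split}
\end{equation}

\begin{lem}\label{lem:inverse}
We have $\bb_i=\ba_i^{-1}$.
\end{lem}

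\begin{proof}
The matrix $1-\ba_i$ is nilpotent, so $\ba_i^{-1}=\sum_{d\ge0}(1-\ba_i)^d$. An off-diagonal entry is thus a sum over paths $p$ cut into $d\geq1$ nonempty pieces, each term being $(-1)^d$ times the product of the weights $a$ of the pieces. Record the cutting by the set $J\cup\{1\}$ of the first edges of the pieces. Then $d=|J|+1$, and the characters $\chi_\emptyset$ of the pieces add up to $\chi_J(p)$. By Lemma~\ref{lem:edge}, at most one of them has weights outside $\Lambda$. So the product is $m(\chi_J(p))$.
\end{proof}

Let $U(x,y)=(F(x,y)-x)/y$. This is a power series with $U(0,y)=1$.

\begin{lem}\label{lem:twist}
Suppose that $p$ has no $\theta$-edge, and put $\be_{k+1}=0$. Then
\[
b(p)=\frac1{e(\eta(p))}\prod_{j=1}^k\frac{U(x_{\be_j-\be_{j+1}},x_{-\be_j})}{x_{\be_j-\be_{j+1}}}.
\]
\end{lem}

\begin{proof}
We have $F(x_{\be_j-\be_{j+1}},x_{-\be_j})=x_{-\be_{j+1}}$. Hence the $j$-th factor is
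\[
\frac{x_{-\be_{j+1}}}{x_{-\be_j}}\Big(\frac1{x_{\be_j-\be_{j+1}}}-\frac1{x_{-\be_{j+1}}}\Big)\ \text{ for }j<k,\qquad\text{and}\qquad\frac{-1}{x_{-\be_k}}\ \text{ for }j=k.
\]
The product telescopes to \eqref{eq:ab}.
\end{proof}

\section{Blowing up the orbits of a parabolic subgroup}\label{sec:blowup}

Here we construct smooth compactifications of parabolic orbits, one step at a time. Stacks and weighted blow-ups are needed only at the exceptional step. At a minuscule step all stacks below are varieties and all blow-ups are ordinary ones.

\medskip

View the $\ga_i$ as cocharacters of $T$. Let $L_i\supseteq T$ be the Levi subgroup with roots $\RS_i$. Let $X_{(i)}\subseteq X$ be the fixed locus of $\ga_{i+1},\dots,\ga_n$, so that $X_{(n)}=X$ and $X_{(0)}=W^\Xi$. It is a disjoint union of flag varieties of $L_i$.

Fix $i$, put $\ga=\ga_i$, and let $Y$ be a component of $X_{(i)}$. Let $P\subset L_i$ be the parabolic subgroup whose roots satisfy $\ga\ge0$. Its orbits on $Y$ are the attracting sets $C=PZ$ of the components $Z$ of $Y^\ga=Y\cap X_{(i-1)}$. The map $\rho\colon C\to Z$, $y\mapsto\lim_{t\to0}\ga(t)y$, is $L_{i-1}$-equivariant, and its fibres are the orbits of the unipotent radical of $P$. Number the orbits $C_1,\dots,C_N$ by nondecreasing dimension. Then $C_q$ is closed in the open set $Y_{\ge q}=\bigcup_{r\ge q}C_r$.

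Let $v\in C_q$ be a $T$-fixed point. Let $N_v^+,N_v^0,N_v^-$ be the unipotent subgroups whose roots are the weights of $\tau_v^+,\tau_v^0,\tau_v^-$. The big cell of $Y$ around $v$ is
\[
O_v\simeq N_v^+\times K_v,\qquad K_v=N_v^-N_v^0\,v\simeq\tau_v^-\oplus\tau_v^0,
\]
where the last isomorphism is $T$-equivariant and given by the exponentials of the two factors. As $t\to\infty$, $\ga(t)$ moves every point of $K_v$ to $\tau_v^0\subseteq C_q$. A point that is not fixed by $\ga$ cannot have both of its limits in the same component of $Y^\ga$. Hence $K_v\cap C_q=\tau_v^0$, and $K_v^\circ=K_v\setminus\tau_v^0$ is contained in $Y_{\geq q+1}$.

We define a $P$-stable filtration along $C_q$ on $Y_{\ge q}$. Let $\cI_1$ be the ideal of $C_q$. Let $\cI_2\subseteq\cI_1$ consist of the functions whose derivatives along all elements of $\operatorname{Lie}L_i$ of $\ga$-weight $\ge-1$ vanish on $C_q$. Put $\cI_d=\sum_{a+2b\ge d}\cI_1^a\cI_2^b$. At a point of $\tau_v^0$, these elements span the part of the tangent space of weight $\ge-1$. Therefore, on $O_v$, the ideal $\cI_d$ is generated by the monomials of degree $\ge d$ in the coordinates of $\tau_v^-$, where the coordinate along $\mu$ has degree $-\ga(\mu)$. At a minuscule step $\cI_d=\cI_1^d$.

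The weighted blow-up along a filtration is the stack-theoretic Proj of its Rees algebra \cite[\S3]{ATW}. It commutes with smooth base change. The weighted blow-up of $K_v$ along the filtration above is $[(K_v^\circ\times\mathbb A^1)/\Gm]$, a line bundle over $[K_v^\circ/\Gm]$. Here and below $\Gm$ acts through $\ga$.

\begin{defi}
Put $\cY_0=Y$. Suppose that $\cY_{q-1}\to Y$ is defined and is an isomorphism over $Y_{\ge q}$. Let $\cC_q$ be the closure of $C_q$ in $\cY_{q-1}$, and extend the filtration along $C_q$ to $\cY_{q-1}$ by schematic closure. For $q<N$, let $\cY_q$ be the weighted blow-up along this filtration. We denote its exceptional divisor, and all pull-backs of it, by $D_q$.
\end{defi}

\begin{lem}\label{lem:cone}
For $m<N$, $\cY_m$ is a smooth proper Deligne--Mumford stack with a $P$-action and a projective coarse space. Moreover:
\begin{enumerate}
\item Let $v\in C_q$ be a fixed point with $q\le m$, and put $\cM=[(\cY_m\times_YK_v^\circ)/\Gm]$. Then $\cY_m\times_YO_v\simeq N_v^+\times\cL$, where $\cL$ is the line bundle over $\cM$ obtained by adding a zero section to the torsor $\cY_m\times_YK_v^\circ$. The zero section gives $D_q$. The divisors $D_r$ for $q<r\le m$, and the closures of the filtrations along $C_r$ for $r>m$, are pulled back from $\cM$.
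\item The stack $\cC_{m+1}$ is smooth, the divisors $D_1,\dots,D_m$ have normal crossings on it, and the map $\rho$ of $C_{m+1}$ extends to it.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$. Assume that $\cY_m$ has been constructed. If $m=q$, the earlier blow-ups do not affect $O_v$, and the product decomposition is the one recalled above. If $m>q$, the $m$-th centre is pulled back from the previous $\cM$, and the decomposition persists by smooth base change. Now let $r>m$. Off the zero section, the closure of the filtration along $C_r$ is invariant under $N_v^+$ and $\ga$, so it is pulled back from $\cM$. The preimage in $\cL$ of a closed substack of $\cM$ is the schematic closure of its part off the zero section. So the same holds on all of $N_v^+\times\cL$, which proves (a).

By (a), every point over $O_v\cap C_q$ has the same image, under a smooth map to $\cM$, as some point over $Y_{\ge q+1}$. The $P$-translates of $O_v$ cover $C_q$. Starting from $Y_{\geq m+1}$, descending induction on $q$ therefore shows the following: locally in the smooth topology, the filtration along $\cC_{m+1}$ is given by degrees attached to some coordinates, and the divisors $D_r$ through the point are given by further coordinates. Hence $\cC_{m+1}$ is smooth and the $D_r$ have normal crossings on it. If $m+1<N$, it also follows that $\cY_{m+1}$ is defined and smooth. A weighted blow-up along a $P$-stable filtration of this form preserves the other properties in the first sentence.

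Finally, suppose that $\rho$ is regular over $Y_{\ge q+1}$. Being invariant under $N_v^+$ and $\ga$, it descends to the image of $\cC_{m+1}$ in $\cM$. So it is regular over $O_v$, and by equivariance over $Y_{\geq q}$.
\end{proof}

\section{The restriction to the fixed locus}\label{sec:fixed}

We show that the fixed points of the compactified orbits are indexed by paths, and deduce that $\ba_i$ and $\bb_i$ come from correspondences between $X_{(i-1)}$ and $X_{(i)}$.

\medskip

Let $C=PZ$ be one of the orbits, and let $\pi\colon\cC\to Y$ and $\rho\colon\cC\to Z$ be as in Lemma~\ref{lem:cone}. At a fixed point $x\in\cC$, the group $T(x)$ of pairs $(t,\,tx\simeq x)$ acts on the tangent space. It is an extension of $T$ by $\operatorname{Aut}(x)$. At the exceptional step, let $\tilde T\to T$ be the double cover with character group $\Lambda+\mathbb Z\theta/2$.

\begin{lem}\label{lem:fixed}
The $T$-fixed points $x$ of $\cC$ correspond bijectively to the paths $p=(v_0\to\dots\to v_k)$ of level $i$ with $v_k\in Z$. Under this bijection:
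\begin{enumerate}
\item $\pi(x)=v_0$, $\rho(x)=v_k$ and $T_x\cC=\tau_{v_0}^++\tau_{v_0}^0+\chi_\emptyset(p)$;
\item the weight of $\cO(D_q)$ at $x$ is $\be_j-\be_{j+1}$ if $v_j\in C_q$ for some $0\le j<k$, where $\be_0=0$, and it is $0$ otherwise;
\item $T(x)=\tilde T$ if $p$ has a $\theta$-edge, and $T(x)=T$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We consider the points over $v\in C_q$, by descending induction on $q$. If $v\notin\overline C$, there are neither points nor paths. If $v\in C$, there is one point, with tangent space $\tau_v^++\tau_v^0$, and one path, with $k=0$. Otherwise, by Lemma~\ref{lem:cone}, the part of $\cC$ over $O_v$ is $N_v^+\times\cL$, where $\cL$ is now a line bundle over $\cM=[(\cC\times_YK_v^\circ)/\Gm]$. The points over $v$ lie in the zero section $\cM$. In particular, they are all fixed by $\ga$.

A $T$-fixed point $x\in\cM$ lies over a one-dimensional $T$-orbit in $K_v^\circ$. The roots in $\RS(v)$ are pairwise non-proportional, so this orbit is a punctured coordinate axis of $\tau_v^-$. If $-\al$ is its weight, it corresponds to the edge $v\to v'=s_\al v$, whose label we denote by $\be$. Choose a point $y$ of the orbit. Then $y=gv'$ for some $g$ in the root subgroup of $\al$. This $g$ lies in the unipotent radical of $P$ and commutes with the torus $\ker\al$. Since $T=\ker\al\cdot\ga(\Gm)$, the $T$-fixed points of $\cM$ over the axis correspond to the $\ker\al$-fixed points of $\cC$ over $y$. These are the points $gx'$ with $x'$ a $T$-fixed point over $v'$, because $\ga$ fixes all points over $v'$. We attach to $x$ the edge $v\to v'$ followed by the path $p'$ of $x'$. This gives the bijection, and $\rho(x)=\rho(x')$.

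The weight of $\cL$ at $x$ is trivial on $\ker\al$ and takes the value $-1$ on $\ga$. So it is $-\be$, and $T_x\cC=\tau_v^++[-\be]+T_x\cM$. As representations of $\operatorname{Lie}\ker\al$,
\[
\tau_v^++[0]+T_x\cM=T_{gx'}\cC=T_{x'}\cC .
\]
Now $\ga$ acts trivially on $T_x\cM$, and $\pr_\be[\la]$ is the unique weight that agrees with $\la$ on $\ker\al$ and vanishes on $\ga$. By induction and Lemma~\ref{lem:edge}(a),
\[
T_x\cM=\pr_\be(T_{x'}\cC-\tau_v^+)-[0]=\tau_v^0+\eta_1+\pr_\be\chi_\emptyset(p').
\]
The only effect of $\pr_\be$ on $\chi_\emptyset(p')$ is to replace $[-\be_2]$ by $[\be_1-\be_2]$, when $k\ge2$. This proves (a).

The weight of $\cO(D_q)$ at $x$ is $-\be$, and the $D_r$ with $r<q$ do not meet $\pi^{-1}(O_v)$. For $r>q$ the $P$-equivariant bundle $\cO(D_r)$ comes from $\cM$, so its weight at $x$ is obtained by applying $\pr_\be$ to its weight at $x'$. This proves (b).

Let $H$ be the preimage of $\ker\al$ in $T(x')$. The description of $\cM$ as a quotient gives $T(x)=H\times\Gm$, mapping to $T$ by $(h,t)\mapsto h\ga(t)$. If $\ga(\al)=1$, this group is $T(x')$, since $\ga$ lifts to $T(x')$. If $\al=\theta$, then $T(x')=T$ by Lemma~\ref{lem:edge}(c), and $\ker\theta\times\Gm=\tilde T$. This proves (c).
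\end{proof}

The points of $\cC$ with more than two automorphisms form a closed $T$-stable subset without fixed points, hence an empty one. So, near a point with a nontrivial automorphism, $\cC$ is \'etale locally $\mathbb A^s\times[\mathbb A^r/\pm1]$. Blow up the locus of such points, and let $\hat C$ be the coarse space of the result. The local model becomes $\mathbb A^s\times\cO_{\PP^{r-1}}(-2)$. Thus $\hat C$ is a smooth projective $P$-variety containing $C$ as a dense open subset, and it carries maps $\pi$ and $\rho$. On $\hat C$, we let $D_q$ denote the closure of the part of $D_q$ without automorphisms. At a minuscule step $\hat C=\cC$.

Everything so far applies equally to $-\ga$ and the opposite parabolic subgroup $P^-$, whose orbits are again numbered by nondecreasing dimension. On each resulting variety $\hat C^-$ we define the unit
\begin{equation}\label{eq:Theta}
\Theta_i=\prod_qU\Big(c_1\big(\cO(D_q)\big),\,c_1\big(\cO(-D_1-\dots-D_q)\big)\Big)\in\Omega_T(\hat C^-).
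\end{equation}
Let $\hat C_{(i)}$ and $\hat C_{(i)}^-$ be the disjoint unions of the $\hat C$ and of the $\hat C^-$ over all components $Z$ of $X_{(i-1)}$. They define maps $\Omega_T(X_{(i-1)})\to\Omega_T(X_{(i)})$,
\[
\Phi_i(f)=\pi_*\rho^*f\ \text{ through }\hat C_{(i)},\qquad\Psi_i(g)=\pi_*(\Theta_i\cdot\rho^*g)\ \text{ through }\hat C_{(i)}^- .
\]
We view classes as column vectors indexed by $W^\Xi$, and write $\langle f,g\rangle_i$ for the sum of $f(v)g(v)/e(T_vX_{(i)})$ over $v\in W^\Xi$.

\begin{prop}\label{prop:step}
We have $\Phi_i(f)=\bfe_i\ba_if$ and
\[
\langle\Psi_ig,\Phi_if\rangle_i=\langle g,(1+\mathbf n_i)f\rangle_{i-1},
\]
where $\mathbf n_i=0$ at a minuscule step. At the exceptional step, $\mathbf n_i(v,u)=0$ unless $v$ is low and $u$ is high.
\end{prop}

\begin{proof}
Let $x\in\cC$ correspond to a path $p$ from $v$ to $u$. If $p$ has no $\theta$-edge, $x$ is an isolated fixed point of $\hat C$. Otherwise, by Lemma~\ref{lem:fixed}(c), the involution of $x$ acts by $-1$ exactly on the tangent weights outside $\Lambda$. The preimage of $x$ in $\hat C$ is then the projective space of these weights, and its normal bundle is the sum of $\cO(-2)$ and the other weights. In both cases, by \eqref{eq:m} and Lemma~\ref{lem:fixed}(a), the contribution of $x$ to $\Phi_i(f)(v)$ in \eqref{eq:loc} is $e(\tau_v^-)a(p)f(u)$. This proves the first formula.

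The edges for $-\ga$ are the reversed edges, with opposite labels. Thus $p$ also gives a fixed point of the opposite stack, with $\pi=u$ and $\rho=v$. By Lemma~\ref{lem:fixed}(a) and Lemma~\ref{lem:edge}(a), its tangent space is
\[
\tau_u^-+\tau_v^0+\eta(p)+\sum_{j=1}^k[\be_j-\be_{j+1}],\qquad\be_{k+1}=0 .
\]
If $D_q$ belongs to the orbit $P^-v_j$ with $1\le j\le k$, then $\cO(D_q)$ has weight $\be_j-\be_{j+1}$ there. All other divisors have weight $0$, and contribute the factor $1$ to \eqref{eq:Theta}. The orbits of $v_k,v_{k-1},\dots,v_1$ are numbered in this order, so for the orbit of $v_j$ the bundle $\cO(-D_1-\dots-D_q)$ has weight $-\be_j$. If $p$ has no $\theta$-edge, $\Theta_i$ therefore restricts to $\prod_jU(x_{\be_j-\be_{j+1}},x_{-\be_j})$.

Now \eqref{eq:loc} gives
\[
\frac{\Psi_i(g)(u)}{e(T_uX_{(i)})}=\sum_v\frac{g(v)}{e(\tau_v^0)}\,\bb_i'(v,u)\,\frac1{e(\tau_u^-)},
\]
where $\bb_i'(v,u)$ is a sum over the paths from $v$ to $u$. By Lemma~\ref{lem:twist}, a path without $\theta$-edge contributes $b(p)$ to it. Since $T_vX_{(i-1)}=\tau_v^0$, we obtain $\langle\Psi_ig,\Phi_if\rangle_i=\langle g,\bb_i'\ba_if\rangle_{i-1}$. By Lemma~\ref{lem:inverse} we may take $\mathbf n_i=(\bb_i'-\bb_i)\ba_i$, and Lemma~\ref{lem:edge}(c) gives its vanishing properties.
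\end{proof}

\section{Schubert classes and their dual basis}\label{sec:dual}

It remains to compose the $n$ steps.

\medskip

For $w\in W^\Xi=X_{(0)}$ put
\[
\hat X_w=\{w\}\times_{X_{(0)}}\hat C_{(1)}\times_{X_{(1)}}\cdots\times_{X_{(n-1)}}\hat C_{(n)},
\]
where each factor maps to the left by $\rho$ and to the right by $\pi$. Define $\hat X^w$ in the same way from the $\hat C_{(i)}^-$. Both map to $X$ through the last factor, and we denote these maps by $\pi$. Let $\Theta\in\Omega_T(\hat X^w)$ be the product of the pull-backs of $\Theta_1,\dots,\Theta_n$. This is the class \eqref{eq:intro}, with $D_{i,q}$ the pull-back of $D_q$ from $\hat C^-_{(i)}$.

\begin{lem}
The varieties $\hat X_w$ and $\hat X^w$ are smooth and projective, and they map birationally onto $X_w$ and $X^w$.
\end{lem}

\begin{proof}
Each $\rho\colon\hat C\to Z$ is $L_{i-1}$-equivariant with homogeneous target. So it is smooth, and its fibres are the closures of the fibres of $C\to Z$. Hence $\hat X_w$ is smooth and irreducible. Replacing every $\hat C$ by $C$ gives a dense open subset, which maps isomorphically onto the set of points sent to $w$ by the successive limit maps. This set is $Bw$, because the unipotent radical of $B$ is the product of the unipotent radicals of the $n$ parabolic subgroups. The proof for $\hat X^w$ is the same.
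\end{proof}

\begin{defi}
The \emph{Schubert class} $\sigma_w\in\Dd$ is the push-forward of $1$ from $\hat X_w$. The \emph{twisted opposite class} $\omega^w\in\Dd$ is the push-forward of $\Theta$ from $\hat X^w$.
\end{defi}

\begin{theo}\label{theo:main}
For every formal group law $F$ and every $\Xi\subseteq\Pi$, the classes $\sigma_w$, $w\in W^\Xi$, form an $S$-basis of $\Dd$. Its dual basis $\{\xi^w\}$ with respect to the pairing is described as follows.
\begin{enumerate}
\item In all types, the values of both bases are the specializations of the following elements of the universal ring $S$:
\[
\sigma_w(v)=(\bfe_n\ba_n\cdots\bfe_1\ba_1)(v,w),\qquad
\xi^w(v)=e_v\cdot(\bb_1\bfe_1^{-1}\cdots\bb_n\bfe_n^{-1})(w,v).
\]
\item In types $A$, $B$, $C$, $D$, $E_6$ and $E_7$ we have $\xi^w=\omega^w$.
\item In types $G_2$, $F_4$ and $E_8$ we have $\xi^w=\omega^w$ if $w$ is high, and
\[
\xi^w=\omega^w-\sum_{u\text{ high}}\langle\omega^w,\sigma_u\rangle\,\omega^u\qquad\text{if $w$ is low.}
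\]
\end{enumerate}
\end{theo}

\begin{proof}
Consider first the universal case. Let $f_w$ be the characteristic function of $w\in X_{(0)}$. The maps $\rho$ are smooth, so base change and the projection formula give
\[
\sigma_w=\Phi_n\cdots\Phi_1(f_w),\qquad\omega^w=\Psi_n\cdots\Psi_1(f_w).
\]
If all steps are minuscule, Proposition~\ref{prop:step} yields $\langle\omega^w,\sigma_u\rangle=\langle f_w,f_u\rangle_0=\delta_{w,u}$.

Suppose that the step $n$ is exceptional. Put $g=\Psi_{n-1}\cdots\Psi_1(f_w)$ and $f=\Phi_{n-1}\cdots\Phi_1(f_u)$. The same proposition yields
\[
\langle\omega^w,\sigma_u\rangle=\delta_{w,u}+\langle g,\mathbf n_nf\rangle_{n-1}.
\]
The functions $g$ and $f$ are supported on $W_{n-1}w$ and $W_{n-1}u$. By Lemma~\ref{lem:edge}(c), the last term vanishes unless $w$ is low and $u$ is high.

In either case, the classes $\xi^w$ defined by (b) or (c) lie in $\Dd$ and satisfy $\langle\xi^w,\sigma_u\rangle=\delta_{w,u}$. This says that the square matrices $(\xi^w(v)/e_v)$ and $(\sigma_u(v))$ are inverse to each other. The formula for $\sigma_w(v)$ follows from Proposition~\ref{prop:step}, and the formula for $\xi^w(v)$ then follows from Lemma~\ref{lem:inverse}.

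The relations $\langle\xi^w,\sigma_u\rangle=\delta_{w,u}$ specialize to any $R$, $F$ and $\Lambda$. A one-sided inverse of a square matrix over a commutative ring is two-sided, so every $f\in\Dd$ satisfies
\[
f=\sum_w\langle f,\xi^w\rangle\,\sigma_w=\sum_w\langle f,\sigma_w\rangle\,\xi^w .
\]
The coefficients lie in $S$. Hence both families are bases of $\Dd$.
\end{proof}

\begin{rem}
The proof does not use the non-degeneracy of the pairing, which is therefore a consequence. The last identity expands any class on the Schubert basis. Together with (a), it gives in particular the structure constants $\langle\sigma_u\sigma_v,\xi^w\rangle$ as explicit finite sums.
\end{rem}

\begin{example}
For $F=x+y$ we have $U=1$ and $\Theta=1$. For $F=x+y-xy$ we have $U=1-x$. Since $c_1(\mathcal E)=1-[\mathcal E^{-1}]$ for a line bundle $\mathcal E$ in $K$-theory, $\Theta$ is then the class of $\cO(-\sum D_{i,q})$. For arbitrary $F$, a step with a single boundary divisor $D$ contributes the factor
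\begin{equation}\label{eq:single}
-c_1(\cO(D))/c_1(\cO(-D)),
\end{equation}
understood as a power series in $c_1(\cO(D))$.
\end{example}

\section{Bott--Samelson classes}\label{sec:BS}

We finally return to the classes $\zeta_{I}$ of \cite{CZZ}, first for arbitrary reduced words and then in type $A$.

\medskip

Choose a reduced sequence $I_u$ for every $u\in W^\Xi$. Put $c(w,u)=\xi^w(Y_{I_u})\in S$. By Theorem~\ref{theo:main}(a), this is an explicit sum over paths and subsequences of $I_u$.

\begin{cor}\label{cor:BS}
We have $\zeta_{I_u}=\sum_{w\le u}c(w,u)\sigma_w$. The basis dual to $\{\zeta_{I_w}\}_{w\in W^\Xi}$ consists of the elements
\[
\sum_{k\geq0}\ \sum_{w=u_0<\dots<u_k}(-1)^k\,c(u_0,u_1)\cdots c(u_{k-1},u_k)\,\xi^{u_k}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{theo:main}(a), $\xi^w(v)=0$ unless $v\ge w$, and $\xi^w(w)$ is the product $x_w$ of the $x_\al$ with $\al\in\RS(w)\cap\RS^+$. By \cite[Lemma~3.3]{CZZ}, $Y_{I_u}$ involves only the $\delta_v$ with $v\le u$, and the coefficient of $\delta_u$ is $1/x_u$. So the matrix $c(w,u)=\langle\xi^w,\zeta_{I_u}\rangle$ is unitriangular, and its inverse is the stated sum over chains.
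\end{proof}

From now on $\RS$ has type $A_n$, with $\al_j=\varepsilon_j-\varepsilon_{j+1}$. For this numbering all steps are minuscule. Every $w\in W$ has a unique reduced sequence of the form
\begin{equation}\label{eq:word}
I_w=I_1\cup\dots\cup I_n,\qquad I_m=(m,m-1,\dots,a_m),\quad1\le a_m\le m+1,
\end{equation}
where $\cup$ is concatenation and $I_m$ is empty if $a_m=m+1$.

\begin{prop}\label{prop:typeA}
If $X$ is a Grassmannian, then $\hat X_w$ is the Kempf--Laksov desingularization of $X_w$. If $\Xi=\{\al_1,\dots,\al_{k-1}\}$, then $\hat X_w$ is the Bott--Samelson variety of \eqref{eq:word}. In the second case, the basis dual to $\{\zeta_{I_w}\}_{w\in W^\Xi}$ is therefore $\{\omega^w\}_{w\in W^\Xi}$.
\end{prop}

\begin{proof}
Let $X$ consist of flags $0=V_0\subset V_1\subset\dots\subset V_r=\mathbb C^{n+1}$. At the step $n$, the group $P$ is the stabilizer of $H=\mathbb C^n$. Its orbits are the sets $C=\{V_{j-1}\subseteq H,\ V_j\not\subseteq H\}$, and $\rho(V_\bullet)=V_\bullet\cap H$. Their closures form a chain of smooth subvarieties. The successive blow-up along such a chain is the closure of the open part in the product of the separate blow-ups \cite[Theorem~1.3]{Li}. The blow-up along $\{V_l\subseteq H\}$ is the closure of the graph of $V_\bullet\mapsto V_l\cap H$. So $\hat C$ is the closure of the graph of $\rho$.

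This closure lies in the variety of pairs $(V_\bullet,V_\bullet')\in X\times Z$ such that $V_l'=V_l$ for $l<j$ and $V_l'$ is a hyperplane in $V_l$ for $l\ge j$. The latter is a tower of projective bundles over $Z$: for $l=r-1,\dots,j$ one chooses the line $V_l/V_l'$ in $V_{l+1}/V_l'$. It is thus irreducible, and it contains the graph as an open subset. Hence it equals $\hat C$. The lower steps have the same form.

For a Grassmannian, $\hat X_w$ therefore consists of the nested families of subspaces of $\mathbb C^1\subset\dots\subset\mathbb C^{n+1}$ with dimensions prescribed by $w$. This is the Kempf--Laksov variety. For $\Xi=\{\al_1,\dots,\al_{k-1}\}$, the tower at the step $n$ consists of $\PP^1$-bundles, which modify in turn the subspaces of dimensions $n,n-1,\dots,\dim V_j$ of the flag $V'_\bullet$. This is the Bott--Samelson tower of $I_n$, and we conclude by induction on $n$. The last claim is Theorem~\ref{theo:main}(b).
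\end{proof}

\begin{example}
On a Grassmannian every step has at most two orbits. So the dual of a Kempf--Laksov class is the class of $\hat X^w$ twisted by a product of factors \eqref{eq:single}. For $\Xi=\{\al_1,\dots,\al_{n-1}\}$ we have $X\simeq\PP^n$, and $\hat X^w$ is the linear subspace $X^w$. When it is not a point, the dual of $\zeta_{I_w}$ is the class of $X^w$ twisted by \eqref{eq:single}, with $D=\partial X^w$.
\end{example}

Now let $\Xi=\emptyset$, and write permutations as $v=(v_1,\dots,v_{n+1})$. Put $x_{a,b}=x_{\varepsilon_b-\varepsilon_a}$. Recall the push-pull operators $A_j$ of \cite{CZZ}, and define twisted versions $A_j^c$ for $1\le c\le n+1$:
\begin{align*}
(A_jf)(v)&=\frac{f(v)}{x_{v_j,v_{j+1}}}+\frac{f(vs_j)}{x_{v_{j+1},v_j}},\\
(A_j^cf)(v)&=\frac{U(x_{v_j,v_{j+1}},x_{v_{j+1},c})\,f(v)}{x_{v_j,v_{j+1}}}+\frac{f(vs_j)}{x_{v_{j+1},v_j}}.
\end{align*}
For $I=(j_1,\dots,j_m)$, the element $f(Y_I)$ is the value of $A_{j_1}\cdots A_{j_m}f$ at the identity. Let $\tilde f_{w_0}=e_{w_0}f_{w_0}$ be the class of the point $w_0$.

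\begin{theo}\label{theo:operators}
For the sequences \eqref{eq:word}, the basis $\{Y_{I_w}^\star\}$ dual to $\{\zeta_{I_w}\}$ is
\[
Y_{I_w}^\star=A^{(n)}\cdots A^{(1)}(\tilde f_{w_0}),\qquad A^{(m)}=A^{m+1}_{n-m+a_m-1}\cdots A^{m+1}_{n-m+2}A^{m+1}_{n-m+1},
\]
where $A^{(m)}$ has $a_m-1$ factors.
\end{theo}

\begin{proof}
Put $t=n+1$. For a function $f$ on $W$ and a permutation $y$ of $1,\dots,n$, let $f^{(j)}(y)$ be the value of $f$ at $y$ with $t$ inserted in position $j$. Put
\[
g_j=f^{(j)}\Big/\prod_{m=j}^nx_{t,y_m},\qquad h_m=1/x_{y_m,t},
\]
and view $h_m$ as a multiplication operator. We have $(A_jf)^{(j+1)}=h_jf^{(j+1)}+f^{(j)}/x_{t,y_j}$, and $(A_mf)^{(j+1)}=A_m(f^{(j+1)})$ for $m<j$. Iterating, we obtain
\begin{equation}\label{eq:M}
(A_n\cdots A_af)^{(t)}=g_a+\sum_{j>a}M_{a,j}\,g_j,\qquad M_{a,j}=h_{j-1}A_{j-2}\cdots A_a .
\end{equation}
The operator $M_{a,j}$ involves only the positions $a,\dots,j-1$, so the factors of a product $M_{j_0,j_1}M_{j_1,j_2}\cdots$ commute. Writing them in reverse order and summing over chains gives, for $j<b$,
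\[
\big((1+M)^{-1}\big)_{j,b}=-h_{b-1}(A_{b-2}-h_{b-2})\cdots(A_j-h_j)=-A^t_{b-2}\cdots A^t_j\,h_j .
\]
The second equality comes from $h_{m+1}(A_m-h_m)=A_m^th_m$, which follows from $x_{y_m,t}=F(x_{y_m,y_{m+1}},x_{y_{m+1},t})$.

For a function $\phi$ of $y$, define $\iota\phi$ by $(\iota\phi)^{(1)}=\phi\prod_{m=1}^nx_{t,y_m}$ and $(\iota\phi)^{(j)}=0$ for $j>1$. Take $f=A^t_{b-1}\cdots A^t_1(\iota\phi)$. After the first $j-1$ operators, the component of index $j$ is $\phi\prod_{m\ge j}x_{t,y_m}$, and the later components vanish. If $j<b$, then $A_j^t$ multiplies this component by $-h_j$. Each further operator $A^t_{m+1}$ acts on it as $A^t_m$, which commutes with the symmetric factor. Hence $g_j=((1+M)^{-1})_{j,b}\,\phi$ for all $j$, and \eqref{eq:M} becomes
\[
\big(A_n\cdots A_a\,A^t_{b-1}\cdots A^t_1(\iota\phi)\big)^{(t)}=\delta_{a,b}\,\phi .
\]
It follows that $Y^\star_{I_w}=A^t_{a_n-1}\cdots A^t_1(\iota\phi)$, where $\phi$ is the dual class of $I_1\cup\dots\cup I_{n-1}$ in rank $n-1$. Finally, $\iota A_j^c=A_{j+1}^c\iota$, and $\iota$ sends the class of the point $w_0$ in rank $n-1$ to $\tilde f_{w_0}$. The theorem follows by induction on $n$.
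\end{proof}

Two questions remain open. We do not know whether the correction in Theorem~\ref{theo:main}(c) can be avoided by another choice of desingularizations. Nor do we know whether, for a general $G/P$, some choice of reduced words reduces the alternating sum of Corollary~\ref{cor:BS} to a single twisted class of the form \eqref{eq:intro}.

\end{document}
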